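# Exact criteria for the minimization of streaming transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the data structures over which streaming transducers have algebraically minimal models, both for arbitrary and for finite transducers. The characterization replaces the criterion of Bianchini and Puppis, based on greatest common divisors, which we show to be insufficient. We then apply it to upward string-to-term transducers that may freely copy and erase registers. When their domains are constrained by term patterns, every finite transducer has a computable minimal model. The algorithm rests on deciding whether two transducers produce outputs at bounded distance. The same procedure decides look-ahead removal for total deterministic top-down tree transducers, a problem left open by Engelfriet, Maneth and Seidl.

## 1 Introduction

A streaming transducer reads a word from left to right and builds its output in a write-only memory, using the updates of a fixed data structure. It is *algebraically minimal* if it is a quotient of a subobject of every equivalent transducer. This paper determines when such transducers exist.

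The main theorem of Bianchini and Puppis [BP, Theorem 1] states that minimal models exist if the data structure has constrained domains and greatest common divisors (GCDs) of updates, and that the converse holds for "standard" data structures. The sufficiency part fails, already for a memory of one bit (Example 5). Their minimization theorem for copyless, non-erasing upward string-to-term transducers fails too (Example 6). GCDs describe how to simplify the memory of one state, but they do not guarantee that two ways of merging states can be reconciled.

We obtain an exact criterion by considering sets of rows of the Hankel matrix. Two rows are *compatible* if they arise from two data at a common state. A *block* of a transduction is a connected component of its rows under this relation. A *universal presentation* of a set of rows is a way of storing them at a single state, into which every other way of storing some of them can be mapped.

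**Theorem 1 (rephrasing of Theorem 9).** *Over any data structure with closed domains, every transducer has an algebraically minimal equivalent if and only if every countable connected set of rows has a universal presentation. Every finite transducer has a finite algebraically minimal equivalent if and only if the blocks of finite transducers have universal presentations.*

Both equivalences hold without standardness or compactness assumptions. Closed domains include the constrained domains of [BP].

In the second part of the paper we apply the criterion to upward string-to-term transducers (STTs) with arbitrary updates, a class for which [BP] gives no minimization result.

**Theorem 2 (rephrasing of Theorems 19 and 21).** *Over domains constrained by term patterns, every finite upward STT has a finite algebraically minimal equivalent, which can be computed. Moreover, it is decidable whether a total deterministic top-down tree transducer with regular look-ahead is equivalent to one without look-ahead.*

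The two statements share their main difficulty, which is to decide whether the outputs of two copying transducers differ only in subterms of bounded height (Theorem 16).

### Related work

The subquotient notion of minimality comes from the categorical approach to automata [CP20]. We take the model from [BP], and our necessity proof adapts their idea of encoding algebraic data in a transduction. Asking for a universal object in each connected component is the idea behind Diers' multi-limits [Die]. Colcombet and Petrişan [CP17] already noticed that merging states is problematic for disjoint unions of vector spaces. Trade-offs between states and registers over fields are studied in [BLR].

Upward STTs are top-down tree transducers with look-ahead on monadic inputs (cf. [FKV]). For a fixed look-ahead automaton these have a canonical earliest form [EMS16], and the registers of our minimal STT play the role of its states. Our algorithm also minimizes the control automaton.

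Look-ahead removal for words goes back to Choffrut [Cho77]. Engelfriet, Maneth and Seidl [EMS16] reduced the problem for total tree transducers to computing a *difference bound*. They computed one for several subclasses, notably ultralinear transducers with bounded erasing, and left the general case open. Later results restrict the target to linear or uniform-copying transducers, or to homomorphisms [MS, MSV]. We compute a difference bound for every total transducer and then use the reduction of [EMS16].

### Organization of the paper

Sections 2 and 3 fix the notation and the model. Section 4 gives the counterexamples and proves the criterion. Section 5 decides bounded distance, and Section 6 derives the two applications. Section 7 concludes.

## 2 Preliminaries

We write $f;g$ for the function that applies $f$ and then $g$.

Terms are built over a finite ranked alphabet with at least two symbols, including a constant, and $T$ is the set of ground terms. A *position* is a word of positive integers. We write $t|_v$ for the subterm of $t$ at $v$, and put $t|_v=\bot$ if there is none. We treat $\bot$ as having a root label of its own, with $\bot|_v=\bot$. The height $\mathrm{ht}$ is $0$ for $\bot$ and $1$ for a leaf.

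The *distance* $\delta(s,t)$ between $s,t\in T\cup\{\bot\}$ is the largest height of $s|_v$ or $t|_v$, over all positions $v$ where their root labels differ. It is $0$ if $s=t$.

**Lemma 3 (distance).** *The function $\delta$ is a metric, and*

1. $\delta(f(\bar s),f(\bar t))=\max_i\delta(s_i,t_i)$, *while* $\delta(s,t)=\max(\mathrm{ht}\,s,\mathrm{ht}\,t)$ *if the roots differ;*
2. $\delta(s|_v,t|_v)\le\delta(s,t)$ *and* $|\mathrm{ht}\,s-\mathrm{ht}\,t|\le\delta(s,t)$.

*Proof.* Item 1 and the first inequality follow from the definition. The second inequality follows from item 1 by induction. For the triangle inequality, suppose that $s$ and $u$ have different labels at $v$. Then $t$ differs at $v$ from one of them, say $s$. So $s|_v$ and $t|_v$ have height at most $\delta(s,t)$, and $u|_v$ has height at most $\delta(s,t)+\delta(t,u)$. ∎

The distance between two term-valued functions with the same domain is the supremum of their pointwise distances.

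## 3 The transducer model

### 3.1 Data structures

A *data structure* consists of non-empty sets, called *domains*, and total functions between them, called *updates*. Updates include the identities and are closed under composition. There is a singleton initial domain $D_\triangleright$ and an output domain $D_\triangleleft$. A datum is *definable* if it is the value of an update from $D_\triangleright$.

The data structure has *closed domains* if each domain carries a family of *closed* subsets, stable under arbitrary intersections, with the following properties.

- **(C1)** A non-empty closed set is a domain, and its closed subsets are the ambient closed sets that it contains. Updates can be restricted to it, and corestricted to it when it contains their range.
- **(C2)** Inverse images of closed sets under updates are closed.
- **(C3)** Two updates with the same source and target agree on a closed set.

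The constrained domains of [BP], which are solution sets of equations between updates, have these properties. We write $\mathrm{cl}(S)$ for the least closed superset of $S$, and call $S$ *dense* if this is the whole domain. By (C2), $f(\mathrm{cl}(S))\subseteq\mathrm{cl}(f(S))$. By (C3), updates that agree on a dense set are equal.

### 3.2 Streaming transducers and morphisms

A *transducer* has a set of states $q$ with domains $D_q$, and an initial configuration $(q_0,d_0)$ with $d_0$ definable. For each state and letter it has at most one transition $q\to q'$, labelled by an update $D_q\to D_{q'}$. Some states have an output update $D_q\to D_\triangleleft$. The transducer *realizes* a partial function $\varphi:\Sigma^*\to D_\triangleleft$ in the usual way, and it is *finite* if it has finitely many states. We assume that an output can be reached from every state.

A *morphism* $A\to B$ maps each state $q$ of $A$ to a state $q'$ of $B$ and comes with updates $D_q\to D_{q'}$. It preserves the initial configuration and commutes with transitions and outputs, including their definedness. It is *dense* if its range is dense at every state of $B$.

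A *sub-transducer* keeps some of the states and a non-empty closed subset of each of their domains. It must contain the initial configuration and be stable under transitions. The least sub-transducer of $B$, denoted $\mathrm{Reach}(B)$, has the reachable states and the closures of the reachable data.

A transducer $M$ is *algebraically minimal* if every equivalent transducer has a sub-transducer with a dense morphism to $M$. For constrained domains, dense maps and inclusions are, up to isomorphism, the epis and strong monos between configuration spaces used in [BP].

**Lemma 4 (minimality).** *$M$ is algebraically minimal iff $M=\mathrm{Reach}(M)$ and there is a morphism $\mathrm{Reach}(B)\to M$ for every equivalent $B$.*

*Proof.* The range of such a morphism contains all reachable configurations, so the morphism is dense when $M=\mathrm{Reach}(M)$. Conversely, let $M$ be minimal. A morphism from a sub-transducer of $B$ restricts to $\mathrm{Reach}(B)$. Taking $B=\mathrm{Reach}(M)$ gives a dense morphism $\mathrm{Reach}(M)\to M$. By (C2) its range lies in $\mathrm{Reach}(M)$, so $M=\mathrm{Reach}(M)$. ∎

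In particular, two words that reach the same state in *some* equivalent transducer reach the same state in a minimal one.

## 4 Exact criteria for transducer minimization

### 4.1 Greatest common divisors do not suffice

An update $g$ *divides* $u$ if $u=g;v$ for some update $v$. A *GCD* of a set of updates is a common divisor that is divided by all common divisors.

**Example 5 (one bit).** Take the non-empty subsets of $\{0,1\}$ as domains and all functions as updates. Every subset is a finitely presented constrained domain. Every set of parallel updates has a GCD: a map onto a singleton if all its members are constant, and the identity otherwise. Thus both assumptions of [BP] hold.

For letters $s,t\in\{a,b,c\}$, let $\varphi(st)$ be $1$ if $s=t$ and $0$ otherwise, and leave $\varphi$ undefined elsewhere. For any two letters, some finite transducer for $\varphi$ sends both to one state and tells them apart by the bit. A minimal transducer would therefore send $a$, $b$ and $c$ to one state. These three words need three different configurations, whereas a state has at most two.

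**Example 6 (non-erasing upward STTs).** Here data are tuples of ground terms, and updates are tuples of terms that use every register. Define $\varphi$ on six words by

$$
\begin{array}{c|ccc}
 & s=0 & s=1 & s=2\\ \hline
\varphi(sa) & f(c,c) & f(d,c) & f(d,c)\\
\varphi(sb) & f(c,c) & f(d,c) & f(c,d)
\end{array}
$$

The words $0,1$ can share a state with one register $x$ and outputs $f(x,c)$ and $f(x,c)$. The words $0,2$ can share one with outputs $f(x,c)$ and $f(c,x)$. All these updates are copyless.

In a minimal transducer, $1$ and $2$ would therefore reach the same state. Non-erasing updates are injective and $\varphi(1a)=\varphi(2a)$, so they would reach the same configuration. This contradicts $\varphi(1b)\ne\varphi(2b)$.

Both examples remain valid if strong monos are taken in the category of transducers itself. Indeed, a strong mono factors as a dense morphism followed by an inclusion, and the diagonal fill-in property makes the first factor invertible.

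The gap in [BP] lies in the construction of the final transducer, which uses that words reaching the same state have isomorphic residual vectors. This would hold if the update reached by each word were epi, but these updates are only jointly epi.

### 4.2 Rows and universal presentations

A *row* is a non-empty partial function from words to definable outputs. Its *support* is its domain of definition. The rows of $\varphi$ are the non-empty functions $r_s:t\mapsto\varphi(st)$.

A *presentation* is a triple $(D,V,P)$, where $D$ is a domain, $P\subseteq D$ is a countable, non-empty, dense set of definable data, and $V$ is a non-empty partial family of updates $V[t]:D\to D_\triangleleft$ indexed by words. Each $d\in P$ gives the row $V(d):t\mapsto V[t](d)$. For example, a state $q$ of $\mathrm{Reach}(B)$ gives a presentation $(D_q,V_q,P_q)$, where $P_q$ contains the reachable data and $V_q[t]$ computes the output after reading $t$ from $q$.

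Two rows are *compatible* if both lie in $V(P)$ for some presentation. Compatible rows have the same support. A non-empty set of rows is *connected* if compatibility makes it a connected graph. The *blocks* of $\varphi$ are the connected components of its set of rows.

A presentation $(D^*,V^*,\{d_r:r\in R\})$ with $V^*(d_r)=r$ is *universal* for $R$ if, for every presentation $(D,V,P)$ with $V(P)\subseteq R$, there is an update $h:D\to D^*$ such that

$$h(d)=d_{V(d)}\qquad\text{for all }d\in P .$$

If $R$ has a universal presentation, then so does each non-empty $R'\subseteq R$: restrict to $\mathrm{cl}\{d_r:r\in R'\}$.

This notion strengthens the epi GCDs of [BP]. If $V(P)=R$, then $h$ has dense range and divides every $V[t]$. Any common divisor $g$ with dense range yields a presentation of $R$ on the data $g(P)$, so $g$ divides $h$. The additional requirement is that one target $D^*$ serves all presentations.

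**Proposition 7 (sufficiency).** *If every block of a realizable transduction $\varphi$ has a universal presentation, then $\varphi$ has an algebraically minimal transducer whose states are its blocks.*

*Proof.* Give each block $K$ a universal presentation $(D_K,V_K,P_K)$, with $P_K=\{d_r:r\in K\}$.

Let $a$ be a letter that begins some word in the common support of $K$. The family $(V_K[at])_t$ gives a presentation, on $P_K$, of the rows $a^{-1}r:t\mapsto r(at)$ for $r\in K$. These are pairwise compatible rows of $\varphi$, so they lie in one block $K'$. Universality provides an update $D_K\to D_{K'}$ with $d_r\mapsto d_{a^{-1}r}$, which we take as the $a$-transition. The output update is $V_K[\varepsilon]$, when defined, and the initial datum is $d_{r_\varepsilon}$.

The resulting transducer $M$ holds $d_{r_s}$ after reading $s$. Hence it realizes $\varphi$ and equals $\mathrm{Reach}(M)$.

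Now let $q$ be a state of $\mathrm{Reach}(B)$, where $B$ realizes $\varphi$. The rows $V_q(P_q)$ lie in one block $K$, and universality gives an update $D_q\to D_K$. These updates send the configuration of $B$ after a word to that of $M$ after the same word. They thus commute with transitions and outputs on reachable data, and by density on all data. Definedness is preserved, since it depends only on the support of $K$. Lemma 4 concludes the proof. ∎

For the converse, take fresh letters $\sharp,\flat$ and define the *marked version* of $\varphi$ by

$$\varphi^\sharp(s\,\sharp^j\,\flat\,t)=\varphi(st)\qquad(s,t\in\Sigma^*,\ j\ge0).$$

A transducer for $\varphi$ gives one for $\varphi^\sharp$ with three copies of each state.

**Proposition 8 (necessity).** *If $\varphi^\sharp$ has an algebraically minimal transducer $M$, then every block of $\varphi$ has a universal presentation.*

*Proof.* Call $s\sharp^j\flat$ a *marked word* with row $r_s$. No marked word is a proper prefix of another, and each row of $\varphi$ has infinitely many marked words.

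Let $(D,V,P)$ be a presentation. Let $u\mapsto d_u$ map a set $U$ of marked words onto $P$, so that $V(d_u)$ is the row of $u$. We build a transducer $B$ for $\varphi^\sharp$ in two parts.

- The first part is the tree of prefixes of words in $\mathrm{Dom}(\varphi^\sharp)$ that have no prefix in $U$. It uses the domain $D_\triangleright$, identity updates and constant outputs.
- The second part is the tree of prefixes $t$ of words in the support of $V$. It uses the domain $D$, identity updates and the outputs $V[t]$.

The last letter of each $u\in U$ leads to the root of the second part and loads $d_u$. This root keeps the domain $D$ in $\mathrm{Reach}(B)$, since $P$ is dense. Lemma 4 therefore gives:

> $(\ast)$ There are a state $q$ of $M$ and an update $h:D\to D_q$ such that $M$ reaches $(q,h(d_u))$ after each $u\in U$.

We use $(\ast)$ three times. First, present a single row $r$ on $D_\triangleright$ and let $U$ contain all its marked words. They all reach one configuration $(q_r,d_r)$ of $M$.

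Second, two compatible rows $r,r'$ have a presentation on the closure of two data, so $q_r=q_{r'}$. Hence $q_r$ is the same state $q$ throughout a block $K$, and $(\mathrm{cl}\{d_r:r\in K\},V_q,\{d_r:r\in K\})$ is a presentation of $K$.

Third, let $(D,V,P)$ be any presentation with $V(P)\subseteq K$. Since $P$ is countable, we can give each of its elements a marked word of its own. Then $(\ast)$ gives $h$ with $h(d)=d_{V(d)}$ on $P$. By (C2), its range lies in $\mathrm{cl}\{d_r:r\in K\}$. ∎

### 4.3 Minimization results

**Theorem 9 (minimal transducers).** *Fix a data structure with closed domains, and let the input alphabet range over all finite alphabets.*

1. *Every realizable transduction has an algebraically minimal transducer iff every countable connected set of rows has a universal presentation.*
2. *Every transduction realized by a finite transducer has a finite algebraically minimal transducer iff every block of every such transduction has a universal presentation.*

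*Proof.* Sufficiency is Proposition 7. For finiteness, note that a transduction has no more blocks than any of its transducers has states.

Both classes of transductions are closed under marking, so Proposition 8 gives universal presentations of all their blocks. This proves item 2. For item 1, let $R=\{r_i\}$ be countable and connected. The transduction $\sharp^i\flat\,t\mapsto r_i(t)$ is realized by its tree of prefixes, and $R$ lies within one of its blocks. Universal presentations pass to subsets. ∎

**Example 10 (downward STTs).** The criterion confirms the existence of minimal downward STTs stated in [BP]. Data are linear terms with holes, updates fill the holes, and non-empty constrained domains are full domains.

Write a row as $r=V_r(\ell_r)$, where $\ell_r$ is the largest common prefix of its values and $V_r[t]$ is the tuple that completes $\ell_r$ to $r(t)$. Suppose $r=V(d)$. Then $\ell_r=d[\bar\ell]$, where $\bar\ell$ is the componentwise largest common prefix of the tuples $V[t]$, and $V_r$ is what remains of $V$ below $\bar\ell$. So $V_r$ is constant on a connected set. Together with the data $\ell_r$ it forms a universal presentation, with $h:d\mapsto d[\bar\ell]$.

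## 5 Deciding bounded distance

### 5.1 Substitution graphs

We read runs backwards, so that outputs are produced from the root. A *substitution graph* is a finite directed graph in which each vertex $p$ has its own finite set $X_p$ of *registers*. Each edge $p\to p'$ assigns to every register of $p$ a term over $X_{p'}$, called a *right-hand side*. A *terminal* vertex, reachable from all vertices, has no registers and no outgoing edges. Paths that end there are *complete*. For a term $s$ over $X_p$ and a path $u$ from $p$, let $s\cdot u$ be the result of applying the substitutions along $u$.

Let $k$ be the total number of registers and subterms of right-hand sides, counted separately at each vertex. It also bounds the heights of right-hand sides.

A *behaviour* at $p$ is a function from the complete paths starting at $p$ to $T\cup\{\bot\}$. We identify a term $s$ with the behaviour $w\mapsto s\cdot w$. Given a behaviour $\xi$, a path $u$ and a position $v$, define

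$$\xi[u,v]:\ w\mapsto \xi(uw)|_v .$$

We constantly use that

$$\xi[u,v][u',v']=\xi[uu',vv'],\qquad \delta(\xi[u,v],\eta[u,v])\le\delta(\xi,\eta).$$

We also use the following terminology.

- $\xi$ and $\eta$ are *close*, written $\xi\approx\eta$, if $\delta(\xi,\eta)<\infty$.
- $\xi$ is *bounded* if its values have bounded height, that is, $\xi\approx\bot$. Then every $\xi[u,v]$ is bounded.
- $\xi\rightsquigarrow\eta$ if $\xi[u,v]\approx\eta$ for some $u,v$. If one can take $u=\varepsilon$, then $\xi$ is *above* $\eta$.

A bounded register has values of height at most $k^2$. Indeed, along a longer branch the depth increases in more than $k$ steps. Two of these steps start from the same register, which gives a loop that can be pumped.

Call $z$ *$\pi$-cyclic* if it is an unbounded term, $\pi\neq\varepsilon$, and $z[\varepsilon,\pi]\approx z$. Suppose that $z\cdot u$ is also unbounded. All $z[u,\pi^j]$ are close to $z[u,\varepsilon]$, so none of them is $\bot$. Hence some prefix of $\pi^\omega$ carries a register $x$ in $z\cdot u$. For the least $j$ such that $\pi^j$ extends this prefix, we have

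$$z[u,\varepsilon]\ \approx\ z[u,\pi^j]\ =\ x[\varepsilon,\pi'],\qquad \pi'\text{ a proper suffix of }\pi. \tag{1}$$

There are at most $k|\pi|$ behaviours of the last form.

**Lemma 11 (returning).** *Let $z$ be $\pi$-cyclic and $z[u,v]\rightsquigarrow z$. Then there are $u',v'$ with $z[uu',\varepsilon]\approx z$ and $z[\varepsilon,vv']\approx z$.*

*Proof.* Extend $u,v$ to $U,V$ with $z[U,V]\approx z$. Then $z[U^i,V^i]\approx z$ for all $i$, so every $z\cdot U^i$ is unbounded. By (1), $z[U^{i+j},\varepsilon]\approx z[U^i,\varepsilon]$ for some $i\ge0$ and $j\ge1$. Applying $[\varepsilon,V^i]$ to both sides gives $z[U^j,\varepsilon]\approx z$. Hence also $z[\varepsilon,V^j]\approx z[U^j,V^j]\approx z$. ∎

A *track* along a path $e_1e_2\cdots$ is a sequence of unbounded behaviours with $\xi_\tau=\xi_{\tau-1}[e_\tau,v_\tau]$. It *moves* at step $\tau$ if $v_\tau\ne\varepsilon$.

**Lemma 12 (relative speed).** *Let $\xi,\eta$ be tracks along the same path, each taking at most $\kappa$ values, with $\xi_\tau$ above $\eta_\tau$ for all $\tau$. If $\xi$ moves $i$ times in an interval, then $\eta$ moves at most $(\kappa^2+1)(i+1)$ times in it.*

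*Proof.* It suffices to show that $\eta$ moves at most $\kappa^2$ times while $\xi$ does not move. Otherwise a pair $(\xi_\tau,\eta_\tau)$ repeats, giving a loop $u$ and $\theta\neq\varepsilon$ with $\xi_\tau[u,\varepsilon]=\xi_\tau$ and $\eta_\tau[u,\theta]=\eta_\tau$.

Choose $v$ with $\xi_\tau[\varepsilon,v]\approx\eta_\tau$, and $w$ with $\eta_\tau(w)\neq\bot$. The terms $\eta_\tau(u^jw)$ stay at bounded distance from $\xi_\tau(u^jw)|_v=\xi_\tau(w)|_v$. But they contain the positions $\theta^j$, so their heights are unbounded, contradicting Lemma 3. ∎

### 5.2 Bounding the gap between close registers

Fix registers $x,y$ at the same vertex. A path $w$ from that vertex is *$n$-narrow* if the following holds for every prefix $u$ of $w$. Whenever one of $x\cdot u$ and $y\cdot u$ has a register at a position where the other has a subterm $t$, the subterms of $t$ fall into at most $n$ classes of $\approx$.

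The point of the next bound is that it does not depend on the unknown value $\delta(x,y)$.

**Proposition 13 (gap).** *There is a number $G(n)$, computable from $k$ and $n$, with the following property. Suppose that $x\approx y$ and $w$ is $n$-narrow. If $y\cdot w$ has an unbounded register at position $\rho$, and $x\cdot w$ has a register at a prefix of $\rho$ of length $d$, then $|\rho|-d\le G(n)$.*

*Proof.* We write $w_{\le\tau}$, $w_{(a,b]}$, $\rho_{\le d}$ and so on for factors. For $\tau\le|w|$ and $d\le|\rho|$, put

$$Z(\tau,d)=y[w_{\le\tau},\rho_{\le d}]\ \approx\ x[w_{\le\tau},\rho_{\le d}].$$

All these behaviours are unbounded, because $Z(|w|,|\rho|)$ is.

Along $\rho$, the term $x\cdot w_{\le\tau}$ has a register $x_\tau$ at some depth $d_\tau$, and $y\cdot w_{\le\tau}$ has a register $y_\tau$ at some depth $d'_\tau$. These form two tracks, whose depths increase by less than $k$ at each step. We must bound the final value of the *gap* $\gamma_\tau=d'_\tau-d_\tau$.

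*Phases.* We consider only the times after the last one at which $\gamma_\tau\le0$. The gap is then positive and starts at a value at most $k$, and $x_\tau$ is above $y_\tau$.

Since $x_\tau\rightsquigarrow x_{\tau+1}$, the class of $x_\tau$ under mutual $\rightsquigarrow$ changes fewer than $k$ times. The same holds for $y_\tau$. So time splits into at most $2k$ *phases* in which neither class changes. Between phases the gap grows by at most $k$. It therefore suffices to bound $\gamma_b$, for a phase $[a,b]$, by a computable increasing function of $\gamma_a$, $k$ and $n$.

We may assume $\gamma_b\ge n$. Moving $a$ to the first time of the phase with gap at least $n$ increases $\gamma_a$ by at most $n+k$. So we also assume $\gamma_a\ge n$.

Put $C=k(k^2n^2+1)$. Every track below takes at most $kn$ values and has a counter that increases by between $1$ and $k$ at each move, and is otherwise constant. For $x_\tau$ and $y_\tau$ the counter is the depth. Call the increase of the counter *progress*. By Lemma 12:

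> $(\dagger)$ If one track is above another and progresses by $i$ in an interval, then the other progresses by at most $C(i+1)$.

If $d_b\le d'_a$, then $x_\tau$ progresses by at most $\gamma_a$ in the phase, so $\gamma_b\le\gamma_a+C(\gamma_a+1)$.

From now on assume $d_b>d'_a$. Then $y_b\rightsquigarrow y_a\rightsquigarrow x_b\rightsquigarrow x_a$. Consequently all $Z(\tau,d)$ with $a\le\tau\le b$ and $d_a\le d\le d'_b$ are related by $\rightsquigarrow$ in both directions.

*A clock.* By narrowness, two of the terms $Z(a,d_a),\dots,Z(a,d_a+n)$ are close. So some $z=Z(a,d^\circ)$ with $d_a\le d^\circ<d'_a$ is $\pi$-cyclic, where $|\pi|\le n$.

For $\tau\in[a,b]$, let $j_\tau$ be the exponent given by (1) for $u=w_{(a,\tau]}$, and put

$$c_\tau=z[w_{(a,\tau]},\pi^{j_\tau}]\ \approx\ Z(\tau,d^\circ).$$

This is a track with counter $j_\tau$ and at most $kn$ values, which we call the *clock*.

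The clock is above $y_\tau$, since $d^\circ\le d'_\tau$. Also $x_\tau$ is above the clock. This is clear if $d_\tau\le d^\circ$. Otherwise $x_\tau\approx z[w_{(a,\tau]},v]$ with $v=\rho_{(d^\circ,d_\tau]}$. Lemma 11 then gives $v'$ with $z[\varepsilon,vv']\approx z$, so $x_\tau[\varepsilon,v']\approx c_\tau$.

*The lag.* For a depth $d\in[d'_a,d_b]$, let $\tau_1(d)$ and $\tau_2(d)$ be the first times in the phase with $d'_\tau\ge d$ and $d_\tau\ge d$, respectively. Define

$$\lambda(d)=j_{\tau_2(d)}-j_{\tau_1(d)},\qquad 
\alpha_1(d)=y[w_{\le\tau_1(d)},\rho_{\le d}],\qquad
\alpha_2(d)=x[w_{\le\tau_2(d)},\rho_{\le d}].$$

Thus $\lambda(d)$ is the clock time between the arrivals of the two tracks at depth $d$. Each $\alpha_i(d)$ is a register or a subterm of a right-hand side. So the quadruple $(\alpha_1(d),c_{\tau_1(d)},\alpha_2(d),c_{\tau_2(d)})$ takes at most $k^4n^2$ values.

**Claim 14.** *Depths $d<d^+$ with the same quadruple have the same lag.*

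We first finish the proof using the claim. Applying $(\dagger)$ to $x_\tau$ and the clock gives

$$\lambda(d'_a)\le C(\gamma_a+k+1),\qquad \lambda(d+1)-\lambda(d)\le C(k+1).$$

Since $\lambda$ takes at most $k^4n^2$ values,

$$\lambda(d_b)\le C(\gamma_a+k+1)+k^4n^2\,C(k+1).$$

The track $x_\tau$ does not move after time $\tau_2(d_b)$. So between $\tau_1(d_b)$ and $b$ the clock progresses by at most $\lambda(d_b)+C$. At time $\tau_1(d_b)$, the track $y_\tau$ has depth at most $d_b+k$. Applying $(\dagger)$ to the clock and $y_\tau$ gives the required bound

$$\gamma_b\le k+C\big(\lambda(d_b)+C+1\big).$$

*Proof of the claim.* The idea is that unequal lags would let us stretch a gap exponentially. Let $v=\rho_{(d^\circ,d]}$ and $\theta=\rho_{(d,d^+]}$. For $i=1,2$, let

$$u_i=w_{(a,\tau_i(d)]},\qquad w_i=w_{(\tau_i(d),\tau_i(d^+)]},\qquad \ell_i=j_{\tau_i(d^+)}-j_{\tau_i(d)} .$$

We must prove $\ell_1=\ell_2$. Abbreviate $\alpha_i=\alpha_i(d)$ and $\beta_i=c_{\tau_i(d)}$. Then

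$$\alpha_i[w_i,\theta]=\alpha_i\approx z[u_i,v],\qquad 
\beta_i[w_i,\pi^{\ell_i}]=\beta_i\approx z[u_i,\varepsilon].$$

By Lemma 11 there are $u_1',u_2',v'$ with $z[u_iu_i',\varepsilon]\approx z$ and $z[\varepsilon,vv']\approx z$. Hence $\alpha_i[u_i',v']\approx z$ and $\beta_i[u_i',\varepsilon]\approx z$.

For a loop $U$ at the vertex of $z$, put $\mu(U,V)=\delta(z[U,V],z)$. The triangle inequality gives

$$\mu(UU',VV')\le\mu(U,V)+\mu(U',V').$$

Let $U_i(t)=u_iw_i^{\,t}u_i'$ and $S(t)=v\theta^tv'$. Since $\alpha_i$ is fixed by $[w_i,\theta]$, for all $t\ge 0$ we have

$$\mu(U_i(t),S(t))\le\delta(z[u_i,v],\alpha_i)+\delta(\alpha_i[u_i',v'],z).$$

The same reasoning applies to $\beta_i$. So there is a finite $E$ such that

$$\mu(U_i(t),S(t))\le E,\qquad \mu(U_i(t),\pi^{\ell_it})\le E\qquad(i=1,2,\ t\ge0).\tag{2}$$

These inequalities are symmetric in $i$, so suppose $\ell_1<\ell_2$. Given $r,J\ge1$, put $t_i=J\ell_1^{\,r-i}\ell_2^{\,i-1}$ for $1\le i\le r$, with $0^0=1$. Then $\ell_1t_{i+1}=\ell_2t_i$. Put $N_0=J\ell_1^r$ and $N_1=J\ell_2^r$, and let

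$$W=\prod_{i=1}^rU_1(t_i)U_2(t_i),\qquad 
\Theta=S(t_1)\,\pi^{\ell_2t_1}\,S(t_2)\cdots\pi^{\ell_2t_{r-1}}\,S(t_r).$$

We have two factorizations,

$$\pi^{N_0}\Theta=\prod_{i=1}^r\pi^{\ell_1t_i}S(t_i),\qquad 
\Theta\,\pi^{N_1}=\prod_{i=1}^rS(t_i)\,\pi^{\ell_2t_i}.$$

By (2), both $\mu(W,\pi^{N_0}\Theta)$ and $\mu(W,\Theta\pi^{N_1})$ are at most $2rE$. With $K=\mu(\varepsilon,\pi)<\infty$, we obtain

$$
\begin{aligned}
\mu(W,\Theta)&\le\delta\big(z[W,\Theta],\,z[\varepsilon,\pi^{N_0}][W,\Theta]\big)+2rE\ \le\ KN_0+2rE,\\
\mu(\varepsilon,\pi^{N_1})&\le\delta\big(z[\varepsilon,\pi^{N_1}],\,z[W,\Theta][\varepsilon,\pi^{N_1}]\big)+2rE\ \le\ \mu(W,\Theta)+2rE .
\end{aligned}
$$

On the other hand, $z[\varepsilon,\pi^{N_1}]$ is unbounded, so some value of $z$ has a subterm at $\pi^{N_1}$. Comparing heights gives $\mu(\varepsilon,\pi^{N_1})\ge N_1$. Altogether,

$$J\ell_2^{\,r}\le KJ\ell_1^{\,r}+4rE .$$

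Letting $J\to\infty$ gives $\ell_2^r\le K\ell_1^r$ for every $r$, which contradicts $\ell_1<\ell_2$. This proves the claim and the proposition. ∎

**Lemma 15 (distance on narrow paths).** *If $x\approx y$ and $w$ is complete and $n$-narrow, then $\delta(x\cdot w,y\cdot w)\le G(n)+k+k^2$.*

*Proof.* Let the labels differ at $v$. By symmetry it suffices to bound the height of $(y\cdot w)|_v$, when this is not $\bot$. If $y$ is bounded, the height is at most $k^2$.

Otherwise, let $\rho$ be a deepest leaf of $y\cdot w$ below $v$. Let $u$ be the longest prefix of $w$ such that $y\cdot u$ has an unbounded register along $\rho$, say at depth $d'$. Then $|\rho|+1\le d'+k+k^2$. It remains to show $d'-|v|\le G(n)$, so assume $d'>|v|$.

If $x\cdot u$ has a register at a prefix of $v$, Proposition 13 applies. If it has none, then $x[u,v]$ and $y[u,v]$ have constant and different root labels. Since $y[u,v]$ is unbounded, their distance is infinite, contradicting $x\approx y$. ∎

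### 5.3 Effectiveness

**Theorem 16 (computing the distance).** *Given two registers $x,y$ at a vertex of a substitution graph, one can compute $\delta(x,y)\in\mathbb N\cup\{\infty\}$. In particular, one can compute the distance between two finite upward STTs with the same domain of definition.*

*Proof.* We run two procedures in parallel.

*Finite distance.* The first procedure explores pairs of terms, as in equivalence tests for tree transducers (cf. [Ési]). It starts from $(x,y)$. To each stored pair it applies each outgoing edge, then repeatedly replaces a pair $(f(\bar s),f(\bar t))$ by the pairs $(s_i,t_i)$, and stores the results.

If no new pairs arise, then by Lemma 3 $\delta(x,y)$ is the largest distance of a pair stored at the terminal vertex, or $0$ if there is none.

Conversely, suppose $\delta(x,y)$ is finite. Every stored pair has distance at most $\delta(x,y)$, and it either contains a register or has different root symbols. Evaluating it on a fixed complete path from its vertex bounds the heights of both terms. So only finitely many pairs arise.

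*Infinite distance.* The second procedure maintains a table that assigns to some registers a non-register term at the same vertex. Entries are never changed. Let $\mathcal L$ consist of all registers and all subterms of entries. For $s\in\mathcal L$, the routine $\mathrm{match}(s,t)$ works as follows.

1. If $t$ is a register, stop.
2. If $s$ is a register, give it the entry $t$ unless it already has one. Then replace $s$ by its entry.
3. Now $s=f(s_1,\dots,s_i)$ and $t=g(t_1,\dots,t_j)$. Call $\mathrm{match}(s_l,t_l)$ for $l\le\min(i,j)$.

The procedure enumerates the complete paths $w$. For each, it calls $\mathrm{match}$ on all pairs of a register and a term that occur in the definition of narrowness. It then sets $n=|\mathcal L|+1$, and answers $\infty$ if $\delta(x\cdot w,y\cdot w)>G(n)+k+k^2$.

Suppose $x\approx y$. By induction, the arguments of every call are close, and every register is close to its entry. A subterm of $t$ that is not visited lies below some $t_l$ with $l>i$, and is therefore close to $\bot$. So $w$ is $n$-narrow, and by Lemma 15 the procedure never answers.

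Suppose $x\not\approx y$. The table receives at most $k$ entries, so $n$ is eventually constant. The distances $\delta(x\cdot w,y\cdot w)$ are unbounded, so the procedure answers.

Finally, given two STTs, take the reachable part of their product and reverse its transitions. Add a vertex with registers $x,y$ and edges carrying the output terms, and an edge to the terminal vertex carrying the initial values. Complete paths from the new vertex correspond to the words in the common domain. ∎

## 6 Applications to term transducers

### 6.1 Minimization of upward STTs

An *upward STT* stores tuples of ground terms. We allow every tuple of terms over the registers as an update. The choice of closed sets matters, since equational constraints are too weak.

**Example 17 (equations do not suffice).** Use the constrained domains of [BP]. The transduction $sa^n\mapsto f(g^n(s))$, for $s\in\{c,d\}$, is realized with one register. For each $m$, the rows $r_c,r_d$ have a presentation with registers

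$$f(s),\ f(g(s)),\ \dots,\ f(g^{m-1}(s)),\ g^m(s).$$

Suppose they had a universal presentation. Each of its registers that distinguishes $c$ from $d$ is computed from these registers, for every $m$. For large $m$ it cannot use $g^m(s)$, which is too high, so its value contains $f$. For large $n$, however, $f(g^n(s))$ must be built from a distinguishing register that is a proper subterm, and such a subterm contains no $f$. By Theorem 9, some finite STT has no minimal model.

We therefore use the *pattern term algebra*. Its closed sets are $\emptyset$ and the sets $[\![\bar u]\!]$ of ground instances of tuples of terms $\bar u$. Instantiating the $m$ variables of $\bar u$ identifies $[\![\bar u]\!]$ with $T^m$. Updates are the maps given by tuples of terms under this identification.

Every domain is thus isomorphic to some $T^m$, so the transducers are just ordinary upward STTs. What changes is that a subobject may replace a register that always has the form $f(x,y)$ by registers $x$ and $y$.

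Every non-empty set $S$ of ground tuples has a least general generalization [Plo, Rey], and $\mathrm{cl}(S)$ is the set of its instances. So $S\subseteq T^m$ is dense iff the coordinates are pairwise distinct functions on $S$ and none has a constant root symbol. In particular, $[\![\bar u]\!]$ has least general generalization $\bar u$. Hence $[\![\bar u]\!]\subseteq[\![\bar v]\!]$ iff $\bar u$ is an instance of $\bar v$, which gives (C1). Conditions (C2) and (C3) follow from the existence of most general unifiers [Rob].

Given a finite family of terms $(t_q)_{q\in Q}$, descend from the roots as long as all terms have the same function symbol. The part traversed is the *common prefix*. The families $(t_q|_v)_{q\in Q}$ at the positions $v$ where the descent stops are the *disagreement tuples*.

**Lemma 18 (universal presentations).** *Let $R=\bigcup_{q\in Q}V_q(P_q)$ for finitely many presentations $(T^{X_q},V_q,P_q)$. If the rows in $R$ have the same support and are pairwise at finite distance, then $R$ has a universal presentation.*

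*Proof.* Let $Y$ be the set of disagreement tuples of the families $(V_q[t])_q$, for all $t$ in the support.

We first show that $Y$ is finite. Choose $d_q\in P_q$ and put $r_q=V_q(d_q)$. Let $\beta$ bound the distances between the $r_q$ and the heights of the components of the $d_q$. Consider a disagreement tuple arising at $t,v$. Either one of its components is a register, or two have different root symbols. In both cases some $r_q(t)|_v$ has height at most $\beta$. So all of them have height at most $2\beta$, and so do the components of the tuple.

A tuple $e\in Y$ arising at $t,v$ defines the function $\bar e:r\mapsto r(t)|_v$ on $R$. It satisfies $\bar e(V_q(d))=e_q(d)$ for $d\in P_q$. Since each $P_q$ is dense, distinct tuples define distinct functions, and no $\bar e$ has a constant root symbol. The data $d_r=(\bar e(r))_{e\in Y}$ are therefore dense in $T^Y$.

Let $V^*[t]$ be the common prefix of $(V_q[t])_q$, with each disagreement tuple replaced by the corresponding register. Then $V^*(d_r)=r$.

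Finally, let $(T^X,V,P)$ be a presentation with $V(P)\subseteq R$, and let $e$ arise at $t,v$. The terms $r(t)$, for $r\in R$, all have the same labels strictly above $v$. Since $P$ is dense, $V[t]$ has no register strictly above $v$. Thus $V[t]|_v$ is a term, and it computes $\bar e(V(d))$ for $d\in P$. These terms, one for each $e\in Y$, form the required update. ∎

**Theorem 19 (minimal upward STTs).** *Over the pattern term algebra, every finite upward STT $A$ has a finite algebraically minimal equivalent, which can be computed from $A$. It has the least number of states among all equivalent upward STTs.*

*Proof.* Compatible rows have the same support. They are also at finite distance, since $\delta(V(d),V(d'))\le\max_i\delta(d_i,d_i')$. The converse follows from Lemma 18 applied to two rows. So blocks are the classes of rows with equal support and finite distance.

Each block is the union of the sets $V_q(P_q)$ for some states of $\mathrm{Reach}(A)$. Lemma 18 and Proposition 7 therefore give a finite minimal transducer $M$. Its number of states is least because dense morphisms are surjective on states. We compute $M$ in three steps.

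1. *Compute $\mathrm{Reach}(A)$.* Propagate the initial tuple along transitions, replacing the pattern at each state by its least general generalization with each incoming pattern. This terminates because a tuple has finitely many generalizations up to renaming. Identify the resulting domains with sets $T^{X_q}$.

2. *Compute the blocks.* Choose one reachable configuration at each state. Two states belong to the same block iff the transducers started in these configurations have the same domain of definition and finite distance. The first condition is an equality of regular languages. The second is decidable by Theorem 16.

3. *Compute the registers $Y_K$ of each block $K$.* Start with the disagreement tuples of the output terms of the states in $K$, if they have outputs. Then repeat the following for each $a$-transition $K\to K'$ and each $e\in Y_{K'}$. For each state $q$ in $K$, with $a$-successor $q'$, substitute the update of that transition into $e_{q'}$. Add the disagreement tuples of the resulting family to $Y_K$.

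The term $V_q[at]$ is obtained from $V_{q'}[t]$ by this same substitution. By induction on $|t|$, step 3 generates exactly the sets $Y$ of Lemma 18, so it terminates. The common prefixes found along the way are the output and transition updates of $M$. The initial value of a register $e$ is $e_{q_0}(d_0)$. ∎

### 6.2 Look-ahead removal

Following [EMS16], a *dtla* is a deterministic top-down tree transducer with a deterministic bottom-up look-ahead automaton. Its rules have the form $q(a(x_1{:}p_1,\dots,x_m{:}p_m))\to\zeta$, where the $p_i$ are look-ahead states and $\zeta$ is an output term that may contain calls $q'(x_i)$. It has one axiom for each look-ahead state. A *dtop* is a dtla with a single look-ahead state.

**Proposition 20 (tree inputs).** *Given two dtlas $M_1,M_2$ with the same domain, one can decide whether $\delta(M_1,M_2)$ is finite, and if so compute an upper bound on it.*

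*Proof.* The domain of each state of a dtla is effectively regular. So we may use a common look-ahead automaton whose state on a tree determines which transducer states are defined on it. Fix a tree $t_p$ for each reachable look-ahead state $p$. Let $c$ bound the heights of the outputs of all transducer states on these trees.

We build a substitution graph on the reachable look-ahead states. The registers at $p$ are the states of $M_1$ and $M_2$ that are defined on $t_p$. Each look-ahead transition $a(p_1,\dots,p_m)\to p$ and each $i\le m$ give an edge $p\to p_i$. Its substitution is read off the rules: a call on $x_i$ becomes a register, and a call on $x_j$ with $j\neq i$ is evaluated on $t_{p_j}$. Transitions with $m=0$ give edges to the terminal vertex. A further vertex has registers $x,y$ and edges carrying the axioms.

Complete paths from this vertex correspond to inputs with a distinguished branch whose side subtrees are among the $t_p$. So $\beta=\delta(x,y)$, which is computable by Theorem 16, satisfies $\beta\le\delta(M_1,M_2)$. We show that $\delta(M_1,M_2)\le\beta+c$.

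Let $M_1(t)$ and $M_2(t)$ have different labels at $v$, with $M_1(t)|_v\ne\bot$. A longest output branch of $M_1(t)$ through $v$ is produced along a single branch of $t$. Replace each side subtree of that branch by the tree $t_p$ with the same look-ahead state, obtaining $t^*$. Then $M_1(t^*)|_v$ has the same root as $M_1(t)|_v$ and is at least as high.

Follow the computation of $M_2$ towards $v$. If it determines the label at $v$, possibly $\bot$, without leaving the branch, then the labels still differ on $t^*$, and $\mathrm{ht}\,M_1(t^*)|_v\le\beta$. Otherwise it enters a side subtree, so $\mathrm{ht}\,M_2(t^*)|_v\le c$, and $\mathrm{ht}\,M_1(t^*)|_v\le\beta+c$ by Lemma 3. The case of $M_2(t)|_v$ is symmetric. ∎

Let $M$ be a total dtla, $C$ an input context with one hole, and $p$ a look-ahead state. The term $M(C[p])$ is the output obtained by assuming look-ahead $p$ at the hole and printing a leaf $\langle q,p\rangle$ for each call of a state $q$ there. The *difference trees* of $M$ are the subterms of $M(C[p])$ and $M(C[p'])$ that remain after removing their largest common prefix, for all $C,p,p'$. A *difference bound* is a number that bounds their heights if there are finitely many of them.

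We use the first main result of [EMS16]: *given a total dtla and a difference bound for it, one can decide whether it is equivalent to a dtop, and construct one if so.*

**Theorem 21 (look-ahead removal).** *A difference bound can be computed for every total dtla. Hence it is decidable whether a total dtla is equivalent to a dtop, and in that case an equivalent dtop can be constructed.*

*Proof.* Each map $C\mapsto M(C[p])$ is realized by a dtla whose domain is the regular set of contexts. The distance between two terms is the largest height of a subterm remaining below their largest common prefix. So there are finitely many difference trees iff these finitely many dtlas are pairwise at finite distance.

Proposition 20 decides this, and bounds the heights when the answer is positive. When it is negative, every number is a difference bound. ∎

## 7 Conclusion

Minimal streaming transducers exist exactly when connected sets of rows have universal presentations, and for finite transducers it suffices to consider their own blocks. For unrestricted upward STTs over patterns, blocks are the classes of rows with equal support and finite distance. Deciding that relation gives both effective minimization and look-ahead removal for total top-down tree transducers.

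Two questions remain. Theorem 16 combines two semi-decision procedures, and we give no complexity bound for it or for its applications. Also, Theorem 21 inherits the totality assumption of [EMS16]. Proposition 20 does not need this assumption, so it may help with partial transducers.
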